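\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\newtheorem{lem}{Lemma}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Non-linearity of mapping class groups in positive characteristic,
by spinning a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Button's theorem that the mapping class group of
an orientable surface of finite type and genus at least 3 does not embed in
$GL(d,\F)$ for any $d$ and any field $\F$ of positive characteristic. It
uses one curve, one determinant and the Poincar\'e--Hopf theorem. The only
fact quoted about mapping class groups is that Dehn twists have infinite
order.
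\end{abstract}

\section{Introduction}

A group is linear over a field $\F$ if it embeds in $GL(d,\F)$ for some
$d$. Over $\C$ this holds for the braid groups \cite{big}, \cite{kra} and
for the mapping class group of the closed surface of genus 2 \cite{bbud},
\cite{kork}. For the mapping class group $Mod(\Sigma)$ of a surface of
genus at least 3 the question is still open; see \cite{brev} for recent
lower bounds on $d$.

In positive characteristic the answer is known. Button \cite{but} proved
that if $\Sigma$ is orientable, of finite type and of genus at least 3, then
$Mod(\Sigma)$ is linear over no such field, whatever the number of punctures
and boundary components. His argument has two halves: a Dehn twist is torsion
in the abelianisation of its centraliser, and determinants then force its
image to have finite order. For the first half he quotes Bridson \cite{bri},
who in turn quotes the computation of the abelianisations of mapping class
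groups. The shortest proof we know of is that of Koberda, Luo and Sun
\cite[Section 2]{kls}. They cut $\Sigma$ along a curve and place a four-holed
sphere in the cut surface so that six further curves are non-separating.
They then apply the lantern relation, and use the change of coordinates
principle to find three homeomorphisms matching these six curves in pairs.

Here we dispense with the configuration of curves, the lantern relation and
the change of coordinates. The idea is to regard $\Sigma$ as a closed genus 2
surface $S$ with something attached in place of a small disc, and to move
that disc around $S$. Spinning it once on the spot gives a Dehn twist.
Spinning it twice is a null-homologous motion, because $\chi(S)=-2$. The
twist is the only mapping class that has to be identified, and it appears as
an explicit formula.

The ingredients are not new. Moving a disc is the framed version of Birman's
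point pushing \cite{bir}; see \cite[Section 4.2.5]{fm}. The resulting unit
tangent bundle subgroups were studied by Mess \cite{mess}, and they are a
known obstruction to proper semisimple actions on CAT(0) spaces; see
\cite{kaplb} and \cite[p.~257]{bh}. The determinant step is that of
\cite{but}, \cite[Lemma 2.5]{as} and \cite[Lemma 2.2]{kls}. What we add is
the observation that, when these are combined, the injectivity of disc
pushing is irrelevant. Only a homomorphism is needed, and this can be written
down from scratch in a paragraph. The saving over \cite{kls} is thus in the
topological half: their text is also brief, but the two results about
surfaces on which it rests are no longer needed.

The proof applies unchanged in genus 2 if there is a boundary component or
there are at least two punctures. It says nothing about the closed surface of
genus 2, the case left open in \cite{but}.

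\section{Proof}

The characteristic of the field is used only in the following standard fact.

\begin{prop} \label{frob}
Let $\F$ be algebraically closed of characteristic $p>0$. If every eigenvalue
of $A\in GL(d,\F)$ is a root of unity then $A$ has finite order.
\end{prop}
\begin{proof}
For some $N\geq 1$ the matrix $A^N-I$ has only the eigenvalue $0$, so that
$(A^N-I)^d=0$. As $p^d\geq d$, we get $A^{Np^d}-I=(A^N-I)^{p^d}=0$.
\end{proof}

Let $S$ be a closed oriented surface of genus 2, with a Riemannian metric
scaled to have injectivity radius greater than 4. The metric and orientation
make each tangent plane a complex line. Let $U$ be the unit tangent bundle of
$S$, fix $v_0\in U$, and let $z\in\pi_1(U,v_0)$ be the class of the fibre
$\theta\mapsto e^{i\theta}v_0$. We compose loops from right to left, like
maps. Each $v\in U$ gives a chart
\[j_v:\{\zeta\in\C:|\zeta|<4\}\longrightarrow S,\qquad
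j_v(\zeta)=\exp(\zeta v),\]
where $\exp$ is the Riemannian exponential map.

Now let $\Sigma$ be an orientable surface of finite type and genus at least
3. Write it as the connected sum of $S$ and a surface of positive genus which
carries all the punctures and boundary components, the sum being taken along
the disc $j_{v_0}(\{|\zeta|<1\})$. A diffeomorphism of $S$ fixing
$D=j_{v_0}(\{|\zeta|\leq 2\})$ pointwise then gives a diffeomorphism of
$\Sigma$, equal to the identity on the second summand, and the same goes for
isotopies. Let $T\in Mod(\Sigma)$ be the Dehn twist about $\partial D$, in
the direction given by the formula below.

\begin{prop} \label{push}
There is a homomorphism $h:\pi_1(U,v_0)\to Mod(\Sigma)$ with $h(z)=T$.
\end{prop}
\begin{proof}
Fix a smooth non-increasing function $\psi$ which is 1 on $[0,2]$ and 0 on
$[3,4]$. Given a smooth loop $v(t)$, $0\leq t\leq 1$, based at $v_0$ and
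stationary near its ends, define a smooth time-dependent vector field on $S$
by
\[V_t\bigl(j_{v(t)}(\zeta)\bigr)
=\psi(|\zeta|)\,\frac{\partial}{\partial t}j_{v(t)}(\zeta),\]
with $V_t=0$ outside the image of $j_{v(t)}$. Let $f_t$ be its flow. For
$|\zeta|\leq 2$ the closed path $t\mapsto j_{v(t)}(\zeta)$ is a flow line, so
$f_1$ fixes $D$ pointwise and defines an element of $Mod(\Sigma)$. A smooth
homotopy of loops gives a smooth family of such maps $f_1$, which is an
isotopy fixing $D$. Following one loop by another composes the maps. Hence
$[v]\mapsto[f_1]$ is a homomorphism $h$.

Represent $z$ by $v(t)=e^{i\theta(t)}v_0$, where $\theta$ increases from $0$
to $2\pi$. Then $j_{v(t)}(\zeta)=j_{v_0}(e^{i\theta(t)}\zeta)$, so in the
chart $j_{v_0}$ we have $V_t(\zeta)=i\theta'(t)\psi(|\zeta|)\zeta$ and
\[f_1(\zeta)=e^{2\pi i\psi(|\zeta|)}\zeta,\]
while $f_1$ is the identity outside the chart. This is the Dehn twist in the
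annulus $2\leq|\zeta|\leq 3$.
\end{proof}

On the other hand, linear representations of $\pi_1(U,v_0)$ see very little
of $z$.

\begin{thm} \label{fibre}
If $\F$ has positive characteristic and $\rho:\pi_1(U,v_0)\to GL(d,\F)$ is
any homomorphism, then $\rho(z)$ has finite order.
\end{thm}
\begin{proof}
The element $z$ is central, since any loop $v$ lies in the torus
$(\theta,t)\mapsto e^{i\theta}v(t)$, whose sides are $z$ and $v$.

Moreover $2[z]=0$ in $H_1(U;\mathbb Z)$. Indeed, take a vector field $Y$ on
$S$ with finitely many zeros and remove a small disc around each. Then
$Y/|Y|$ maps the remaining surface into $U$. The circle around a zero of
index $k$ is sent to a loop homologous to $k[z]$, as one sees by trivialising
$U$ over the disc. These loops together bound, and by the Poincar\'e--Hopf
theorem the indices sum to $\chi(S)=-2$. Thus every homomorphism from
$\pi_1(U,v_0)$ to an abelian group kills $z^2$.

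We may assume that $\F$ is algebraically closed. Let $\lambda$ be an
eigenvalue of $\rho(z)$, with eigenspace $W$. As $z$ is central, $W$ is
invariant under the whole group, so $g\mapsto\det(\rho(g)|_W)$ is a
homomorphism to $\F^*$. Evaluating it at $z^2$ gives $\lambda^{2\dim W}=1$,
and Proposition \ref{frob} applies.
\end{proof}

\begin{co}[Button]
Let $\Sigma$ be an orientable surface of finite type and genus at least 3,
with any number of punctures and boundary components. Then $Mod(\Sigma)$ has
no faithful linear representation, in any dimension, over any field of
positive characteristic.
\end{co}
\begin{proof}
Let $\rho:Mod(\Sigma)\to GL(d,\F)$ be a representation over such a field.
Theorem \ref{fibre}, applied to $\rho\circ h$, shows that $\rho(T)$ has
finite order. But a Dehn twist about a simple closed curve which bounds
neither a disc nor a once-punctured disc has infinite order
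\cite[Section 3.2]{fm}, and $\partial D$ has positive genus on both sides in
$\Sigma$. So $\rho$ is not injective.
\end{proof}

\end{document}
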